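\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}

\title{A Short Proof that the Geometric Tree Graph of a Planar Point Set
Determines its Geometric Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geometric tree graph $G(P)$ of a finite planar point set $P$ in general
position records how the non-crossing spanning trees on $P$ are related by
exchanges of a single edge. Keller and Perles proved that the abstract graph
$G(P)$ determines which segments spanned by $P$ cross each other.

We give a short and self-contained proof of this theorem, based on the common
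neighbors of two adjacent vertices of $G(P)$. A vertex $T$ is a star exactly
when, for every neighbor $T'$, the common neighbors of $T$ and $T'$ induce a
graph with an isolated vertex. Two segments cross exactly when some edge of
$G(P)$ has pairwise adjacent common neighbors and lies suitably close to the
four stars centered at the endpoints of the segments.
\end{abstract}

\section{Introduction}

Reconstruction problems ask how much of an object survives in data derived
from it. In graph theory they go back to the conjecture of Kelly and Ulam on
vertex-deleted subgraphs (see the survey~\cite{Bondy}). In the problem treated
here the object is a set of points in the plane, and the data is the pattern of
exchanges between its non-crossing spanning trees.

For abstract graphs, this pattern is the \emph{tree graph} of
Cummins~\cite{Cummins}. Its geometric version is due to Avis and
Fukuda~\cite{AvisFukuda}. Let $P$ be a finite set of points in the plane, no
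three of them collinear, and let $K(P)$ be the complete graph on $P$, drawn with
straight edges. A subgraph of $K(P)$ is \emph{simple} if no two of its edges
cross. We abbreviate ``simple spanning tree'' to SST.

\begin{definition}
The \emph{geometric tree graph} $G(P)$ has one vertex for each SST of $K(P)$.
Two SSTs are adjacent if each has exactly one edge that the other lacks.
\end{definition}

\begin{definition}
The \emph{geometric structure} of $K(P)$ is the crossing relation on its pairs
of vertex-disjoint edges.
\end{definition}

For $P$ in convex position, Hernando et al.~\cite{Hernando} showed that the
automorphism group of $G(P)$ is dihedral. For arbitrary $P$, Keller and
Perles~\cite{KP} proved the following theorem.

\begin{theorem}\label{Thm:Main}
Let $P$ be any finite set of points in general position in the plane. The
abstract graph $G(P)$ determines the geometric structure of $K(P)$, up to a
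relabeling of the points.
\end{theorem}

Oropeza and T\'oth~\cite{OT} later obtained the same conclusion from the
subgraph of $G(P)$ in which the two exchanged edges may not cross. Their proof
rests on a structure theorem for maximal sets of non-crossing edges between two
components of a plane graph. Keller and Stein~\cite{KS} treated a related
problem for spanning paths in convex position.

The proof in~\cite{KP} has two long parts. The first decides, for every maximal
clique of $G(P)$, to which of two types it belongs. This requires a study of
degenerate cliques, a connectivity theorem for the cliques through a vertex, and
a propagation of the types over all of $G(P)$. The types are then used to find
the stars. The second part recovers the edge set of every SST of diameter~3,
using a visibility lemma and exchange sequences built in several phases.

In this paper we prove Theorem~\ref{Thm:Main} without either part. There are
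three stages:
\begin{enumerate}
\item \textbf{Common neighbors in $G(P)$.} The common neighbors of two adjacent
SSTs form two cliques, possibly empty. In Section~\ref{sec:neighbors} we show
that if the exchanged edges are vertex-disjoint, then neither clique is a single
vertex, and one of them is empty exactly when the two edges cross.

\item \textbf{Stars in $G(P)$.} This yields a local test for stars, given in
Section~\ref{sec:stars}. The test treats the two cliques alike, so their types
never have to be determined.

\item \textbf{The geometric structure of $K(P)$.} In Section~\ref{sec:structure}
we show that each crossing is witnessed by a single edge of $G(P)$, which is
located by its distances from four stars.
\end{enumerate}

Several ingredients come from earlier work. The two types of cliques were
described by Urrutia-Galicia~\cite{Urrutia} (see~\cite[Section~2]{KP}), and are
familiar from basis graphs of matroids~\cite{Maurer}. From~\cite{KP} we take the
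representation of points by stars, the use of distances to stars, and the device
of triangulating a two-colored forest. Our two lemmas also have counterparts
there, which we point out below. The new elements are the criteria in
Theorems~\ref{Thm:Stars} and~\ref{Thm:Crossing}, and the short proof of
Lemma~\ref{Lemma:Connectors}. Nothing is assumed beyond basic properties of
trees and triangulations; even the connectivity of $G(P)$ is not needed. Since
we use exchanges of crossing edges, our argument does not cover the variant
studied in~\cite{OT}.

\section{Common Neighbors in $G(P)$}
\label{sec:neighbors}

In this section we examine the common neighbors of two adjacent SSTs. After
fixing notation, we describe them in general in Section~\ref{sec:sub:types}, and
turn to exchanges of vertex-disjoint edges in Section~\ref{sec:sub:disjoint}.

\subsection{Definitions and Notations}

We write $n=|P|$ and assume $n\ge 3$ until Section~\ref{sec:sub:completion}.
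A spanning subgraph of $K(P)$ is regarded as a set of edges, and $+$ and $-$
denote addition and deletion of an edge. The \emph{star} $S(p)$ is the SST formed
by all edges at the point $p$. We write $\deg_T(p)$ for the degree of $p$ in $T$,
and $\dist$ for the distance in $G(P)$.

\begin{definition}
For adjacent SSTs $T$ and $T'$, we denote by $N(T,T')$ the subgraph of $G(P)$
induced by their common neighbors.
\end{definition}

\begin{definition}
Let $F$ be a simple spanning forest of $K(P)$ with two components. A
\emph{connector} of $F$ is an edge $e$ such that $F+e$ is an SST.
\end{definition}

We use two standard facts on triangulations. Every simple subgraph of $K(P)$
extends to a triangulation of $\conv(P)$ with vertex set $P$. In such a
triangulation, consider the triangles at a point $v$ and their sides opposite to
$v$. These sides form a path through all neighbors of $v$ if $v$ is a vertex of
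$\conv(P)$, and a cycle through all neighbors of $v$ otherwise. We call this
path or cycle the \emph{link} of $v$.

\subsection{Types of Common Neighbors}
\label{sec:sub:types}

Let $T=F+e$ and $T'=F+f$ be adjacent SSTs, where $F=T\cap T'$. The graph
$T\cup T'$ has a unique cycle. It passes through both $e$ and $f$, since neither
$T$ nor $T'$ contains a cycle.

\begin{claim}\label{Claim:Types}
The graph $N(T,T')$ consists of two disjoint cliques $I$ and $U$, possibly empty,
with no edges between them. If $F$ has $k$ connectors and the cycle of
$T\cup T'$ has length $m$, then
\[
|I|=k-2, \qquad
|U|=\begin{cases} 0 & \text{if $e$ and $f$ cross,}\\
m-2 & \text{otherwise.}\end{cases}
\]
\end{claim}

\begin{proof}
A common neighbor shares $n-2$ of its $n-1$ edges with each of $F+e$ and $F+f$.
Hence it contains either both of $e,f$ or neither.

Those that contain neither are the trees $F+g$, where $g\ne e,f$ is a connector
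of $F$. They form a clique $I$.

Those that contain both are the simple trees among the graphs $(T\cup T')-g$,
where $g\ne e,f$ is an edge of the cycle. They form a clique $U$. The only two
edges of $T\cup T'$ that can cross are $e$ and $f$. So none of these $m-2$ trees
is simple if $e$ and $f$ cross, and all of them are simple otherwise.

Finally, a member of $U$ has two edges, $e$ and $f$, that every member of $I$
lacks. So there are no edges between $I$ and $U$.
\end{proof}

\subsection{Exchange of Vertex-Disjoint Edges}
\label{sec:sub:disjoint}

\begin{proposition}\label{Prop:Disjoint}
Let $T=F+e$ and $T'=F+f$ be adjacent SSTs, with $e$ and $f$ vertex-disjoint. Then
$N(T,T')$ has no isolated vertex, and it is a clique if and only if $e$ and $f$
cross.
\end{proposition}

The proposition follows from the next lemma. Part~(b) of the lemma and its final
assertion are obtained in~\cite[proof of Theorem~3.3, and Lemma~2.10]{KP} by two
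separate case analyses.

\begin{lemma}\label{Lemma:Connectors}
Let $F$ be a simple spanning forest with two components, each having at least
two points, and let $e$ be a connector of $F$. Then:
\begin{enumerate}
\item[(a)] some other connector shares an endpoint with $e$;
\item[(b)] some connector is vertex-disjoint from $e$.
\end{enumerate}
Consequently, $F$ has at least four connectors.
\end{lemma}

\begin{proof}
Color one component black and the other white, and let $e=[a,b]$ with $a$ black
and $b$ white. Extend $F+e$ to a triangulation. Every bichromatic edge of the
triangulation is a connector. A triangle with side $e$ has a second bichromatic
side, and this proves~(a).

Suppose that (b) fails, so that every connector contains $a$ or $b$. The link of
$a$ passes through the white point $b$ and through a black point, namely a
neighbor of $a$ in $F$. So it has a bichromatic edge. Any such edge avoids $a$,
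hence is of the form $[b,x]$ with $x$ black. In the same way, the link of $b$ has
an edge $[a,y]$ with $y$ white. Thus $abx$ and $aby$ are the two triangles with
side $e$.

The edges at $b$ in the link of $a$ are $[b,x]$ and $[b,y]$, and the latter is
monochromatic. So this link has exactly one bichromatic edge, and cannot be a
cycle. Hence $a$ is a vertex of $\conv(P)$, and by symmetry so is $b$. The
quadrilateral $axby$ formed by the two triangles therefore has angles less than
$\pi$ at $a$ and $b$, and so it is convex. Its diagonal $[x,y]$ crosses no edge
of the triangulation except $e$, which is not in $F$. So $[x,y]$ is a connector
that avoids $a$ and $b$, a contradiction.

By (a) and (b), there are at least three connectors, and both statements apply
to each of them. If there were exactly three, each would share an endpoint with
exactly one other. This would split three objects into pairs, which is
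impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Disjoint}]
Each component of $F$ contains an endpoint of $e$ and an endpoint of $f$, so
Lemma~\ref{Lemma:Connectors} applies. In the notation of Claim~\ref{Claim:Types},
it gives $k\ge4$. Also $m\ge4$, as the cycle contains two vertex-disjoint edges.
Hence $|I|\ge2$, while $U$ is empty if $e$ and $f$ cross, and $|U|\ge2$ otherwise.
\end{proof}

\section{Identification of Stars}
\label{sec:stars}

We can now recognize the stars among the vertices of $G(P)$.

\begin{theorem}\label{Thm:Stars}
An SST $T$ is a star if and only if $N(T,T')$ has an isolated vertex for every
neighbor $T'$ of $T$.
\end{theorem}

\begin{proof}
If $T$ is a star and $T'$ is a neighbor of $T$, then the cycle of $T\cup T'$ is a
triangle. The exchanged edges are two of its sides, so they do not cross. By
Claim~\ref{Claim:Types}, $U$ is a single vertex, isolated in $N(T,T')$.

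If $T$ is not a star, it has an edge $e$ neither of whose endpoints is a leaf. By
Lemma~\ref{Lemma:Connectors}(b), the forest $T-e$ has a connector $f$ that is
vertex-disjoint from $e$. For the neighbor $T'=T-e+f$, the graph $N(T,T')$ has no
isolated vertex, by Proposition~\ref{Prop:Disjoint}.
\end{proof}

\section{Identification of the Geometric Structure of $K(P)$}
\label{sec:structure}

In this section we decide from the positions of four stars in $G(P)$ whether two
given segments cross. The criterion is proved in Section~\ref{sec:sub:criterion},
and the main theorem is deduced in Section~\ref{sec:sub:completion}.

\subsection{A Criterion for Crossing}
\label{sec:sub:criterion}

\begin{theorem}\label{Thm:Crossing}
Let $a,b,c,d$ be distinct points of $P$. The segments $[a,c]$ and $[b,d]$ cross
if and only if there are adjacent vertices $T,T'$ of $G(P)$ such that:
\begin{enumerate}
\item[(i)] $\dist(T,S(a))+\dist(T,S(c))\le n-2$;
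\item[(ii)] $\dist(T',S(b))\le n-3$ and $\dist(T',S(d))\le n-3$;
\item[(iii)] $N(T,T')$ is a clique.
\end{enumerate}
\end{theorem}

To bound distances from above we move leaves in angular order, as
in~\cite[Lemma~3.10]{KP}.

\begin{lemma}\label{Lemma:Leaves}
Let $T$ be an SST, let $u,v$ be distinct points, and let $X$ be a set of leaves
of $T$ adjacent to $v$, with $u\notin X$. Assume that the segments $[u,x]$,
$x\in X$, cross no edges of $T$ other than the edges $[v,y]$, $y\in X$. Then
replacing $[v,x]$ by $[u,x]$ for all $x\in X$ gives an SST at distance at most
$|X|$ from $T$.
\end{lemma}

\begin{proof}
Make the replacements one at a time, in increasing order of the angle
$\angle uvx\in(0,\pi)$. Each step moves a leaf, so it gives a spanning tree. If
$[u,x]$ crosses $[v,y]$, then $\angle uvy<\angle uvx$, so $[v,y]$ is gone by the
time $[u,x]$ is inserted. The new edges all contain $u$ and do not cross each
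other. Hence all the trees obtained are simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Crossing}]
Assume first that $T$ and $T'=T-e+f$ satisfy (i)--(iii). An exchange raises the
degree of a point by at most one, so every SST $R$ and every point $p$ satisfy
\[
\deg_R(p)\ge n-1-\dist(R,S(p)).
\]
Thus (i) gives $\deg_T(a)+\deg_T(c)\ge n$. As the degrees in $T$ add up to
$2n-2$, all points other than $a$ and $c$ are leaves of $T$. By~(ii), the points
$b$ and $d$ have degree at least $2$ in $T'$. Hence $f=[b,d]$, and $e$ contains
neither $b$ nor $d$. Nor does $e$ contain a point outside $\{a,b,c,d\}$, since
such a point would be isolated in $T'$. So $e=[a,c]$. By (iii) and
Proposition~\ref{Prop:Disjoint}, the segments $[a,c]$ and $[b,d]$ cross.

\begin{figure}[tb]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\coordinate (a) at (-0.2,1.2); \coordinate (c) at (0.3,-1.2);
\coordinate (b) at (-1.5,0);   \coordinate (d) at (1.5,0);
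\draw[dotted] (-3,0)--(b) (d)--(3,0) node[right] {$\ell$};
\draw[thick] (a)--(b) (c)--(d);
\draw[dashed] (a)--(c) (b)--(d);
\foreach \x/\y in {-2/1.4, 0.9/2, 2/0.8}
  {\draw[thick] (a)--(\x,\y); \fill (\x,\y) circle (2pt);}
\foreach \x/\y in {-1.8/-1, -0.7/-1.9, 1.9/-1.5}
  {\draw[thick] (c)--(\x,\y); \fill (\x,\y) circle (2pt);}
\foreach \p in {a,b,c,d} \fill (\p) circle (2pt);
\node[above] at (a) {$a$}; \node[below] at (c) {$c$};
\node[below] at (b) {$b$}; \node[above] at (d) {$d$};
\node at (2.6,1.5) {$A$}; \node at (2.6,-1.5) {$C$};
\end{tikzpicture}
\caption{The forest $F$ (solid) and the two exchanged edges (dashed).}
\label{fig:witness}
\end{center}
\end{figure}

Conversely, assume that $[a,c]$ and $[b,d]$ cross. The line $\ell$ through $b$
and $d$ separates $a$ from $c$. Let $A$ and $C$ consist of the points of
$P\setminus\{a,b,c,d\}$ on the side of $a$ and on the side of $c$, respectively,
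so that $|A|+|C|=n-4$. Let $F$ be the forest that joins $a$ to each point of
$A\cup\{b\}$ and joins $c$ to each point of $C\cup\{d\}$ (see
Figure~\ref{fig:witness}). It is simple, since $\ell$ separates its two
components. Put
\[
T=F+[a,c], \qquad T'=F+[b,d].
\]
(The tree $T'$ appears, for another purpose, in~\cite[Lemma~2.14]{KP}.) Both are
SSTs, because $[a,c]$ shares an endpoint with every edge of $F$, and $[b,d]$ lies
on $\ell$. Condition~(iii) holds by Proposition~\ref{Prop:Disjoint}.

\medskip\noindent\textbf{Condition (i).} The edges of $T$ that avoid $a$ are the
edges $[c,y]$ with $y\in C\cup\{d\}$. So Lemma~\ref{Lemma:Leaves} moves these
leaves from $c$ to $a$, and gives $\dist(T,S(a))\le|C|+1$. By symmetry,
$\dist(T,S(c))\le|A|+1$. The two bounds add up to $n-2$.

\medskip\noindent\textbf{Condition (ii).} In $T'$, replace $[c,d]$ by $[c,b]$.
The result is an SST, since all edges of $T'$ on the side of $c$ contain $c$. It
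joins $b$ to $a,c,d$, and has the points of $A$ and $C$ as leaves at $a$ and $c$.
A segment from $b$ to a point of $A$ stays on the side of $a$, so it can cross
only edges from $a$ to $A$. The same holds with $c,C$ in place of $a,A$. Two
applications of Lemma~\ref{Lemma:Leaves} thus move first $A$ and then $C$ to $b$.
Hence $\dist(T',S(b))\le1+|A|+|C|=n-3$. Interchanging $a,b,A$ with $c,d,C$ gives
the same bound for $S(d)$.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{Thm:Main}}
\label{sec:sub:completion}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
If $G(P)$ has at most one vertex, then $|P|\le2$ and there is no pair of edges to
consider. Otherwise $n\ge3$, and $p\mapsto S(p)$ is a bijection from $P$ onto the
set of stars. Theorem~\ref{Thm:Stars} finds this set in the abstract graph
$G(P)$. This determines $n$, and we take the stars as labels for the points of
$P$. For any four distinct stars, conditions (i)--(iii) of
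Theorem~\ref{Thm:Crossing} involve only these stars, the number $n$, and
adjacency in $G(P)$. So they decide, for every pair of vertex-disjoint edges of
$K(P)$, whether the two edges cross.
\end{proof}

\end{document}
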